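\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Lifting global Galois representations modulo $4$]{A short proof that mod $2$ Galois representations of global fields lift modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

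\begin{document}

\begin{abstract}
We give a short proof of Scavia's theorem that absolute Galois groups of global fields are liftable in characteristic $2$. It consists of one explicit coboundary and one application of Tate's duality theorem for id\`ele classes, and it treats all coefficient rings at once. We also shorten the verification of Scavia's counterexamples at odd primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group and $p$ a prime. By a \emph{square-zero thickening} of a field $k$ we mean a commutative local ring $R$ with residue field $k$ whose maximal ideal $\m$ satisfies $\m^2=0$; the basic example is $\Z/p^2\Z$. In the terminology of \cite{Sca26}, which follows \cite{KL,KM26}, the group $G$ is \emph{liftable in characteristic $p$} if, whenever $R$ is a square-zero thickening of a field $k$ of characteristic $p$ and $n\geq1$, each continuous homomorphism $G\to\GL_n(k)$ is the reduction of a continuous homomorphism $G\to\GL_n(R)$. Here $k$ and $R$ are discrete.

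Two-dimensional mod $p$ representations of absolute Galois groups always lift modulo $p^2$, by work of Khare and Serre \cite{Kha97} and of De Clercq--Florence \cite{DCF22}. In higher dimension, Merkurjev--Scavia \cite{MS24,MS25} found counterexamples over rational function fields in several variables. B\"ockle \cite{Boc03} proved that there are none over local fields, and partial results over global fields were obtained in \cite{Boc03,KL}. The global case was settled by Scavia in the following two theorems.

\begin{thm}[{\cite[Theorem~1.2]{Sca26}}]\label{thm:even}
If $F$ is a global field, then $G_F$ is liftable in characteristic $2$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.3]{Sca26}}]\label{thm:odd}
Suppose that $p$ is an odd prime invertible in a global field $F$, and that $F(\mu_p)$ does not contain $\mu_{p^2}$. Then $G_F$ has a continuous $\F_p$-representation of dimension $2p[F(\mu_p):F]$ which has no lift to $\Z/p^2\Z$, although its restriction to each decomposition group lifts to $\Z_p$.
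\end{thm}

More recently, Luo \cite{Luo26} has shown that representations of $G_F$ over finite fields lift to characteristic zero if ramified coefficient rings are allowed. Such lifts need not give lifts modulo $p^2$, and we know of no proof of Theorem~\ref{thm:even} other than the original one. The main purpose of this note is to give a simpler proof. We also give a shorter proof of Theorem~\ref{thm:odd}. No result of \cite{Sca26} is assumed.

\subsection{Proof outlines}

Let $\rho\colon G\to\GL_n(k)$, where $k$ has characteristic $2$ and may be assumed perfect. The obstruction to lifting $\rho$ is governed by an explicit $2$-cocycle $\omega$ with values in $\ad(\rho)$. For a $G$-set $X$, let $k^X/k$ be the module of functions $X\to k$ modulo constants. Theorem~\ref{thm:even} is the conjunction of two facts.
\begin{enumerate}
\item For any $G$, every equivariant linear map $\ad(\rho)\to k^X/k$ sends $\omega$ to a coboundary. We prove this by writing down the cochain; see Proposition~\ref{prop:coboundary}.
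\item For $G=G_F$, maps to the modules $k^X/k$ detect all classes in $H^2$. This is a reformulation of a classical theorem of Tate; see Lemma~\ref{lem:detection}.
\end{enumerate}

The proof in \cite{Sca26} has four stages. The obstruction is first identified with a class attached to an invariant quadratic form on $\mathfrak{gl}_n$. This uses the fact that the rational cohomology group $H^2_{\mathrm{rat}}(\GL_n,\mathfrak{gl}_n^{(1)})$ is a line \cite{TVK10}, and a computation on the group scheme $\alpha_2$. Next, local duality shows that the class is locally trivial. A canonical lift of the class along extensions, combined with Poitou--Tate duality, then shows that it vanishes when $k=\F_2$. Finally, general coefficients are reached through restriction of scalars, restricted ramification, schemes of representations and Witt vectors. Our argument needs no cohomology of group schemes, no separate local step, no lifted class and no reduction to finite fields. If $F$ has no real place, it does not even need a duality theorem; see Remark~\ref{rmk:brauer}.

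We owe to \cite{Sca26} the idea of exploiting the maps between the symmetric square and the tensor square, and (1) is a variant of \cite[Theorem~1.7]{Sca26}. Scavia applies these maps to the dual of the adjoint representation. We apply them to the $n$-dimensional representation itself, where $\omega$ can be read off directly. That Witt vector obstructions are related to $2$-extensions built from symmetric powers is well known; see \cite{FS97,TVK10,DCFL}.

For Theorem~\ref{thm:odd} we keep Scavia's representation of $C_p\times C_p$, the computation of its obstruction and of its local lifts, and the strategy of contradicting Brauer reciprocity by means of local traces \cite[\S6]{Sca26}. We make two simplifications. The two characters are the Kummer characters of $\alpha$ and $1-\alpha$ for an element $\alpha$ with a single pole, and the auxiliary extension with its retractions is replaced by an explicit $1$-cocycle.

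\subsection*{Notation}

Modules over profinite groups are discrete, apart from lifts to $\Z_p$, and cochains are continuous. We write $\delta$ for the coboundary. A group acts on linear maps between its representations by ${}^g\psi=g\psi g^{-1}$, and on functions by $({}^gA)(x)={}^g(A(g^{-1}x))$. For $\rho\colon G\to\GL_n(k)$, the module $\ad(\rho)$ is $M_n(k)$ with $G$ acting by conjugation through $\rho$. The absolute Galois group of $F$ is $G_F$, and a subscript $v$ denotes restriction to the completion $F_v$.

\section{Preliminaries on the obstruction class}\label{sec:prelim}

\subsection{Reduction to perfect residue fields}

Let $R$ be a square-zero thickening of $k$, and let $\rho\colon G\to\GL_n(k)$ be a continuous homomorphism. Any continuous map $\widetilde\rho\colon G\to\GL_n(R)$ reducing to $\rho$ satisfies
\begin{equation}\label{eq:z}
\widetilde\rho(g)\widetilde\rho(h)=(1+z(g,h))\,\widetilde\rho(gh)
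\end{equation}
for a $2$-cocycle $z$ with values in $M_n(\m)$. Its class $o_R(\rho)$ is independent of $\widetilde\rho$, and it is zero exactly when $\rho$ lifts to $R$.

In proving liftability we may assume that $k$ is perfect, by the following standard argument, also used in \cite{Sca26}. By \cite[Tag~03C3]{Stacks}, there is a flat local $R$-algebra $R'$ with maximal ideal $\m R'$ and residue field $\bar k$. Flatness gives $\m R'=\m\otimes_k\bar k$. Hence the $G$-module $M_n(\m)$ is a direct summand of $M_n(\m R')$, and $o_{R'}(\rho)=0$ implies $o_R(\rho)=0$.

\subsection{An explicit cocycle}\label{subsec:cocycle}

Let $k$ be perfect of characteristic $2$. For a matrix $A$, let $A^{(2)}$ be obtained by squaring its entries. Since $A\mapsto A^{(2)}$ is a ring automorphism of $M_n(k)$, there is a homomorphism $\sigma\colon G\to\GL_n(k)$ with $\rho(g)=\sigma(g)^{(2)}$. Write $g_{ij}$ for the entries of $\sigma(g)$, and define matrices $w(g,h)$ and $\omega(g,h)$ by
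\begin{equation}\label{eq:omega}
w(g,h)_{il}\coloneqq\sum_{j>j'}g_{ij}g_{ij'}h_{jl}h_{j'l},\qquad
\omega(g,h)\coloneqq w(g,h)\rho(gh)^{-1}.
\end{equation}
We regard $\omega$ as a $2$-cochain with values in $\ad(\rho)$.

\begin{lemma}\label{lem:omega}
If $\omega$ is a coboundary, then $\rho$ lifts to every square-zero thickening $R$ of $k$.
\end{lemma}

\begin{proof}
We have $2\in\m$, so $2\m=0$ and $4=0$ in $R$. If $\widetilde a\in R$ lifts $a\in k$, the elements $[a]\coloneqq\widetilde a^{\,2}$ and $2a\coloneqq2\widetilde a$ of $R$ therefore depend only on $a$, and
\[
[ab]=[a][b],\qquad \Big[\sum_ja_j\Big]=\sum_j[a_j]+2\sum_{j>j'}a_ja_{j'}.
\]
The matrix $\widetilde\rho(g)\coloneqq([g_{ij}])$ lifts $\rho(g)$. Taking $a_j=g_{ij}h_{jl}$, we get $\widetilde\rho(gh)=\widetilde\rho(g)\widetilde\rho(h)+2w(g,h)$. Thus the cocycle $z$ of \eqref{eq:z} is the image of $\omega$ under the equivariant map $\ad(\rho)\to M_n(\m)$, $m\mapsto2m$.
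\end{proof}

\section{An explicit coboundary in characteristic two}\label{sec:coboundary}

We keep the notation of Subsection~\ref{subsec:cocycle}.

\subsection{The symmetric square}

Let $G$ act through $\sigma$ on $V\coloneqq k^n$, with standard basis $(e_i)$. Consider the equivariant maps
\[
\Sym^2V\xrightarrow{\ N\ }V\otimes V\xrightarrow{\ \pi\ }\Sym^2V
\]
given by $N(vv')=v\otimes v'+v'\otimes v$ and $\pi(v\otimes v')=vv'$. For $A,A'\in\End(V)$, expanding the product $(Av+A'v)(Av'+A'v')$ gives
\begin{equation}\label{eq:polar}
\Sym^2(A+A')=\Sym^2(A)+\Sym^2(A')+\pi(A\otimes A')N.
\end{equation}
The kernel $K$ of $N$ has basis $(e_i^2)$. The map $\Sym^2(A)$ preserves $K$ and acts on it by the matrix $A^{(2)}$. In particular $G$ acts on $K$ by $\rho$, and $\End(K)=\ad(\rho)$.

\begin{lemma}\label{lem:u}
The cochain $\omega$ is a cocycle. Moreover, there are a linear map $s\colon\Sym^2V\to V\otimes V$ and a cochain $u\colon G\to\End(\Sym^2V)$ such that, for all $g,h\in G$ and $A\in\End(V)$,
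\[
Nu_g={}^gs+s,\qquad
\tr\big(\Sym^2(A)\,\delta u(g,h)\big)=\tr\big(A^{(2)}\omega(g,h)\big).
\]
\end{lemma}

\begin{proof}
Put $s(e_ie_j)\coloneqq e_i\otimes e_j$ for $i\leq j$. Let $t\colon V\otimes V\to\Sym^2V$ send $e_i\otimes e_j$ to $e_ie_j$ if $i>j$, and to $0$ otherwise. Then $\pi s=1$ and $Nt=1+s\pi$. Set $u_g\coloneqq t\circ{}^gs$. Since $\pi\circ{}^gs=1$, we have $Nu_g={}^gs+s$.

It follows that $N\delta u=0$, so $\delta u(g,h)={}^gu_h+u_{gh}+u_g$ has image in $K$. Let $r\colon\Sym^2V\to K$ be the projection which kills the $e_ie_j$ with $i\neq j$. As $rt=0$, we obtain
\[
\delta u(g,h)=r\,\delta u(g,h)=r\circ{}^gu_h=r\,g\,t\,h\,s\,(gh)^{-1}.
\]
Now
\[
e_l^2\ \overset{hs}{\longmapsto}\ \sum_{j,j'}h_{jl}h_{j'l}\,e_j\otimes e_{j'}
\ \overset{t}{\longmapsto}\ \sum_{j>j'}h_{jl}h_{j'l}\,e_je_{j'}
\ \overset{rg}{\longmapsto}\ \sum_iw(g,h)_{il}\,e_i^2,
\]
so the restriction of $\delta u(g,h)$ to $K$ is $\omega(g,h)$. In particular $\omega$ is a cocycle. Finally, $\Sym^2(A)\,\delta u(g,h)$ has image in $K$, so its trace can be computed on $K$, where it acts by $A^{(2)}\omega(g,h)$.
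\end{proof}

\subsection{Functions modulo constants}

\begin{prop}\label{prop:coboundary}
Let $X$ be a nonempty set on which $G$ acts with open kernel, and let $f\colon\ad(\rho)\to k^X/k$ be $k$-linear and equivariant. Then $f\circ\omega$ is a coboundary.
\end{prop}

\begin{proof}
For vector-valued functions on $X$, we write $\equiv$ for equality up to a constant function. Lift $f$ to a linear map $\ad(\rho)\to k^X$. Since the trace form is nondegenerate and $k$ is perfect, this lift is $m\mapsto\tr(A^{(2)}m)$ for some function $A\colon X\to\End(V)$. The equivariance of $f$ says that $\tr(({}^gA+A)^{(2)}m)\equiv0$ for all $m$. Hence
\[
\xi_g\coloneqq{}^gA+A
\]
is constant on $X$. Clearly ${}^g\xi_h=\xi_{gh}+\xi_g$. Put $B_g\coloneqq\pi(A\otimes\xi_g)$, a function on $X$ with values in $\Hom(V\otimes V,\Sym^2V)$. From ${}^gA=A+\xi_g$ and \eqref{eq:polar} we get
\[
\Sym^2({}^gA)\equiv\Sym^2(A)+B_gN,\qquad {}^gB_h\equiv B_{gh}+B_g.
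\]
With $s$ and $u$ as in Lemma~\ref{lem:u}, define a cochain $\varphi\colon G\to k^X$ by
\[
\varphi_g\coloneqq\tr\big(\Sym^2(A)\,u_g+B_g\,{}^gs\big).
\]
Since $N\,{}^gu_h={}^{gh}s+{}^gs$, we have
\begin{align*}
{}^g\varphi_h&\equiv\tr\big(\Sym^2(A)\,{}^gu_h+B_g({}^{gh}s+{}^gs)+(B_{gh}+B_g)\,{}^{gh}s\big)\\
&=\tr\big(\Sym^2(A)\,{}^gu_h+B_g\,{}^gs+B_{gh}\,{}^{gh}s\big).
\end{align*}
Adding $\varphi_{gh}+\varphi_g$ cancels the last two terms and leaves
\[
\delta\varphi(g,h)\equiv\tr\big(\Sym^2(A)\,\delta u(g,h)\big)=\tr\big(A^{(2)}\omega(g,h)\big).
\]
The class of the right-hand side in $k^X/k$ is $f(\omega(g,h))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}

\subsection{Detecting classes in degree two}

Let $F$ be a global field. For a finite separable extension $L/F$, let $C_L$ be the id\`ele class group of $L$, and put $C\coloneqq\varinjlim_LC_L$. Then $C^{G_L}=C_L$ and $H^2(F,C)=\Q/\Z$. We use the following part of Tate's duality theorem for this class formation. It is one of the ingredients in the proof of the Poitou--Tate theorem.

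\begin{thm}[{\cite[Chapter~I, Theorem~4.6(b),(c)]{Mil06}}]\label{thm:tate}
Let $P$ be a finite $G_F$-module. For each nonzero $x\in H^2(F,P)$, there is $f\in\Hom_{G_F}(P,C)$ such that $f_*x\neq0$ in $H^2(F,C)$.
\end{thm}

The next lemma restates this for arbitrary coefficient fields. The description of $H^2$ by coinvariants which occurs in its proof is of a familiar kind; compare \cite[\S3]{Kal18}.

\begin{lemma}\label{lem:detection}
Assume that $\operatorname{char}(F)\neq2$. Let $L/F$ be a finite Galois extension with group $\Gamma$, let $X$ be the set of places of $L$, let $k$ be a field of characteristic $2$, and let $M$ be a $k[\Gamma]$-module. For each nonzero $x\in H^2(F,M)$, there is a $k[\Gamma]$-linear map $f\colon M\to k^X/k$ such that $f_*x\neq0$.
\end{lemma}

\begin{proof}
An element of $L$ which is everywhere locally a square is a square. Therefore $C_L[2]=\{\pm1\}^X/\{\pm1\}$. With the product topology, this is the Pontryagin dual of the kernel $I$ of the augmentation $\F_2[X]\to\F_2$. So, for a finite $\F_2[\Gamma]$-module $P$, the group
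\[
\Hom_{G_F}(P,C)=\Hom_\Gamma(P,C_L[2])
\]
is the Pontryagin dual of the discrete group of coinvariants $(P\otimes I)_\Gamma$.

For $y\in H^2(F,P)$, the character $f\mapsto f_*y$ of $\Hom_{G_F}(P,C)$ is continuous. Indeed, $y$ is inflated from $\Gal(E/F)$ for some finite Galois $E\supset L$. Let $\Sigma$ be a finite nonempty set of places of $F$ containing those which are archimedean or ramified in $E$. The elements of $\{\pm1\}^X$ which are trivial above $\Sigma$ map isomorphically onto an open submodule of $C_L[2]$. If $f$ has values in this submodule, then it factors through the cohomologically trivial $\Gal(E/F)$-module $\prod_{w\nmid\Sigma}\mathcal O_{E_w}^\times$, and so $f_*y=0$.

By Pontryagin duality and Theorem~\ref{thm:tate}, we obtain an injection
\begin{equation}\label{eq:j}
j\colon H^2(F,P)\hookrightarrow(P\otimes I)_\Gamma,
\end{equation}
natural in $P$. Both sides commute with filtered colimits, and every $\F_2[\Gamma]$-module is the union of its finite submodules. Hence \eqref{eq:j} extends to a natural injection for all $\F_2[\Gamma]$-modules.

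Now choose a $k$-linear form $\lambda$ on $(M\otimes_{\F_2}I)_\Gamma$ with $\lambda(j(x))\neq0$, and define
\[
f\colon M\longrightarrow\Hom_{\F_2}(I,k)=k^X/k,\qquad f(m)(i)\coloneqq\lambda(m\otimes i).
\]
The form $\lambda$ factors through the map induced by $f\otimes1$ on coinvariants, so $j(f_*x)=(f\otimes1)(j(x))\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\rho\colon G_F\to\GL_n(k)$ be continuous, where $\operatorname{char}(k)=2$. By Section~\ref{sec:prelim}, we may assume that $k$ is perfect, and we must show that the class of $\omega$ in $H^2(F,\ad(\rho))$ is zero. If $\operatorname{char}(F)=2$, this group vanishes, because $\operatorname{cd}_2(G_F)\leq1$ \cite[Chapter~II, \S2.2]{Ser97}. Otherwise, let $L$ be the fixed field of $\ker(\rho)$, and let $X$ be its set of places. By Proposition~\ref{prop:coboundary}, every equivariant linear map $\ad(\rho)\to k^X/k$ kills the class of $\omega$. By Lemma~\ref{lem:detection}, this class is zero.
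\end{proof}

\begin{rmk}\label{rmk:brauer}
If $F$ has no real place, Theorem~\ref{thm:tate} can be avoided. In this case $\operatorname{cd}_2(G_F)\leq2$, so $H^2(F,-)$ is right exact on $\F_2[\Gamma]$-modules. Since it also commutes with direct sums, Shapiro's lemma gives $H^2(F,P)\simeq(P\otimes\operatorname{Br}(L)[2])_\Gamma$ for all $P$. If we take for $X$ the set of finite places of $L$, then $\operatorname{Br}(L)[2]=I$ by the Albert--Brauer--Hasse--Noether exact sequence, and we obtain \eqref{eq:j} at once.
\end{rmk}

\begin{rmk}
The method also gives the control of ramification in \cite[Theorem~5.3]{Sca26}. Let $\operatorname{char}(F)\neq2$, let $\Sigma$ be a finite nonempty set of places containing the archimedean and dyadic ones, and let $G\coloneqq\Gal(F_\Sigma/F)$, where $F_\Sigma$ is the maximal extension unramified outside $\Sigma$. For finite $\F_2[G]$-modules, Theorem~\ref{thm:tate} holds with $G$ and the module $C_\Sigma$ of $\Sigma$-id\`ele classes in place of $G_F$ and $C$; see \cite[\S8.4]{NSW08}. The $\Sigma$-units of $F_\Sigma$ are $2$-divisible, so $C_\Sigma[2]=\varinjlim\F_2^X/\F_2$, where $X$ is the set of places above $\Sigma$ in a varying finite Galois subextension. For a representation $\rho$ of $G$ with kernel $U$, the group $C_\Sigma[2]^U$ is finite because $H^1(U,\F_2)$ is, so it lies in a single $\F_2^X/\F_2$. For this finite set $X$ we obtain as before natural maps $j\colon H^2(G,P)\to(P\otimes I)_G$ for all $\F_2[G]$-modules $P$, injective when $U$ acts trivially on $P$. The rest of the proof is unchanged, and shows that $G$ is liftable in characteristic $2$.
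\end{rmk}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

In this section $p$ is odd. It is enough to treat the case $\mu_p\subset F$. Indeed, let $\rho'$ be an example over $F(\mu_p)$, and let $\rho$ be the induced representation of $G_F$. By Mackey's formula, the local lifts of $\rho'$ induce local lifts of $\rho$. Over $F(\mu_p)$, the representation $\rho'$ is a direct summand of $\rho$, so its obstruction class is a diagonal block of that of $\rho$. Hence $\rho$ does not lift modulo $p^2$.

We thus assume that $\mu_p\subset F$ and $\mu_{p^2}\not\subset F$, and we identify $\mu_p$ with $\F_p$. For a character $b\colon G_F\to\F_p$, let $\beta(b)\in H^2(F,\F_p)$ be the obstruction to lifting $b$ to $\Z/p^2\Z$.

\subsection{Two Kummer characters}

\begin{lemma}\label{lem:characters}
There are characters $a,b\colon G_F\to\F_p$ such that $b_v\in\F_pa_v$ whenever $a_v\neq0$, and such that exactly one place $v$ satisfies both $a_v\neq0$ and $\beta(b)_v\neq0$.
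\end{lemma}

\begin{proof}
By Chebotarev's theorem, there is a finite place $v_0\nmid p$ with $\mu_{p^2}\not\subset F_{v_0}$. Choose $\alpha\in F$ which has a pole of order prime to $p$ at $v_0$, is integral at all other finite places, and is such that $1-\alpha$ is a $p$th power at the places above $p$. In a number field, if $\mathfrak p$ is the prime ideal of $v_0$, any element of $p^e\mathfrak p^{-1}\setminus p^e\mathcal O_F$ with $e$ large will do. In a function field, use the Riemann--Roch theorem. Let $a$ and $b$ be the Kummer characters of $\alpha$ and $1-\alpha$.

At $v_0$, the quotient $(1-\alpha)/\alpha=-(1-\alpha^{-1})$ is a $p$th power, so $a_{v_0}=b_{v_0}$, and this character is ramified. A lift of it to $\Z/p^2\Z$ would define a totally and tamely ramified cyclic extension of degree $p^2$, which would force $\mu_{p^2}\subset F_{v_0}$. Hence $\beta(b)_{v_0}\neq0$.

Let $v\neq v_0$ be a place where $a_v$ and $b_v$ are both nonzero. Then $v$ is finite and $v\nmid p$, and by Hensel's lemma the residue of $\alpha$ is neither $0$ nor $1$. So $a_v$ and $b_v$ are unramified. Unramified characters form a line and lift to $\Z/p^2\Z$, whence $b_v\in\F_pa_v$ and $\beta(b)_v=0$.
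\end{proof}

\subsection{A locally trivial cocycle}

Fix $a,b$ as in Lemma~\ref{lem:characters}. Following \cite{Sca26}, let $\Lambda\coloneqq\F_p[T]/(T^p)$, and define endomorphisms of $V\coloneqq\Lambda^2$ by
\[
d(x,y)\coloneqq(T^{p-1}y,Tx),\qquad S(x,y)\coloneqq(x,-y).
\]
Then $\ker d=\operatorname{im}d=T^{p-1}\Lambda\oplus T\Lambda$ and $dS=-Sd$. Taking traces over $\F_p$, we have $\tr(S)=\tr(Sd)=0$. For $g\in G_F$, put
\[
\rho(g)\coloneqq(1+T)^{a(g)}(1+b(g)d),\qquad \xi(g)\coloneqq b(g)S-b(g)^2Sd.
\]
Then $\rho$ is a representation of dimension $2p$. In $\ad(\rho)$, the elements $d$ and $Sd$ are invariant, and ${}^gS=S-2b(g)Sd$. It follows that $\xi$ is a $1$-cocycle, and that
\begin{equation}\label{eq:xi}
2\xi(g)d=-\delta S(g),\qquad \tr(\xi(g)d)=0.
\end{equation}

\begin{lemma}\label{lem:local}
For every place $v$, the representation $\rho_v$ lifts to $\Z_p$. Moreover, $\xi_v=\delta A_v$ for some $A_v\in\ad(\rho)$ such that $\tr(A_vd)=2$ if $a_v=0$, and $\tr(A_vd)=0$ if $a_v\neq0$.
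\end{lemma}

\begin{proof}
Suppose that $a_v=0$. Then $\rho_v=1+b_vd$ is a sum of copies of $\left(\begin{smallmatrix}1&b_v\\0&1\end{smallmatrix}\right)$, which by Kummer theory lifts to an extension of $\Z_p$ by $\Z_p(1)$. Since $\ker d=\operatorname{im}d$, there is $\eta\in\End_{\F_p}(V)$ with $d\eta+\eta d=1$. Put $A_v\coloneqq-S\eta$. Then $dA_v-A_vd=S$, and so
\[
{}^gA_v-A_v=b(g)S(1-b(g)d)=\xi(g)\qquad(g\in G_{F_v}).
\]
As $d\eta$ is a projector onto $\operatorname{im}d$, we have
\[
\tr(A_vd)=\tr(Sd\eta)-\tr(S)=\tr(S|_{\operatorname{im}d})=1-(p-1)=2.
\]

Suppose that $a_v\neq0$, and write $b_v=\lambda a_v$. Then $\rho_v$ and $\xi_v$ factor through a cyclic group $C_p$ whose generator acts by $\gamma=(1+T)(1+\lambda d)$. The map
\[
(\gamma-1)^{p-1}=T^{p-1}-\lambda T^{p-2}(1+T)d\colon\quad(x,y)\longmapsto T^{p-1}(x,y-\lambda x)
\]
has rank $2$, so $V$ is free over $\F_p[C_p]$. In particular $\rho_v$ lifts to $\Z_p$. The module $\ad(\rho)$ is also free over $\F_p[C_p]$, so $\xi_v=\delta A_v$ for some $A_v$. By \eqref{eq:xi}, the element $2A_vd+S$ is $C_p$-invariant. By freeness it is a sum of $p$ conjugate endomorphisms, so its trace is zero. Hence $\tr(A_vd)=0$.
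\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
It remains to show that $\rho$ does not lift modulo $p^2$. Put $\nu\coloneqq((1+T)^p-1)/T\in\Z[T]$. Lift $\Lambda$ to $(\Z/p^2\Z)[T]/(T\nu)$ and $d$ to $\widetilde d(x,y)\coloneqq(\nu y,Tx)$, so that $(1+T)^p=1$ and $\widetilde d^{\,2}=0$. Lift $b$ to a continuous function $\widetilde b\colon G_F\to\Z/p^2\Z$, and write $\delta\widetilde b=pc$, where $c$ is an $\F_p$-valued cocycle representing $\beta(b)$. Taking $\widetilde\rho(g)=(1+T)^{a(g)}(1+\widetilde b(g)\widetilde d)$ in \eqref{eq:z}, we see that the obstruction in $H^2(F,\ad(\rho))$ is represented by $c\cdot d$.

Suppose that $c\cdot d=\delta\psi$. The $2$-cochain $y\coloneqq\tr(\xi\cup\psi)$ is then a cocycle, since $\delta y=-\tr(\xi d)\cup c=0$ by \eqref{eq:xi}. At each place $v$ we have
\[
\delta\tr(A_v\psi_v)=y_v+\tr(A_vd)\,c_v.
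\]
So the class $[y]+2\beta(b)\in H^2(F,\F_p)=\operatorname{Br}(F)[p]$ has local components $(2-\tr(A_vd))\beta(b)_v$. By Lemmas~\ref{lem:characters} and~\ref{lem:local}, exactly one of them is nonzero. This is impossible, because the local invariants of a Brauer class sum to zero \cite[Theorem~8.1.17]{NSW08}.
\end{proof}

\end{document}
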